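# Sampling and counting Hamiltonian cycles in non-regular random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider random graphs with a prescribed degree distribution of minimal degree at least three. We prove that, with high probability, at least an inverse-polynomial fraction of their cycle covers are Hamiltonian cycles. This holds for every distribution on $\{3,\dots,7\}$, and for every bounded distribution under which the graph has a fractional cycle cover with weights away from 0 and 1. Hamiltonian cycles can then be found, sampled almost uniformly and approximately counted in polynomial time. We also show that Belief Propagation gives the asymptotically exact marginals of a uniformly random Hamiltonian cycle on all but a vanishing fraction of the edges.

## I. Introduction

Long cycles in sparse random graphs are a useful test for the methods of statistical mechanics. The degree constraints that define them are local, as in a spin model, but the requirement of forming a single cycle is global. Following Ref. [1], one may ask whether a Hamiltonian cycle *exists*, how to *find* one, and how to *count* them.

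For random regular graphs all three questions have answers. Robinson and Wormald [2] proved existence. Frieze, Jerrum, Molloy, Robinson and Wormald [3] showed that cycle covers outnumber Hamiltonian cycles by only a polynomial factor, and deduced polynomial-time sampling and counting. Adler and Haber [4] recently showed that this factor is of order $\sqrt N$ for $N$ vertices. These proofs use second moment computations, which the large fluctuations of the counts obstruct once the degrees vary.

Much less is known for non-regular ensembles. Existence has been proved for large average degree [5], for graphs of minimal degree three with more than about $2.66N$ edges [6], and for unbounded degree sequences of minimal degree four that satisfy a balance condition [7]. Wormald [8] conjectured existence for all bounded degrees of at least three, and a cavity computation supported this [9]. Some restriction is needed, however, when the degrees are very unequal [5,7].

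Marinari, Semerjian and Van Kerrebroeck [1] studied mixtures of the degrees 3, 4 and 5 numerically. Their decimation algorithm imitates a uniform sampler of cycle covers, with Belief Propagation (BP) in place of the exact marginals, and is restarted until it returns a single cycle. The number of restarts appeared to grow like a power of $N$.

In this paper we prove that a uniform sampler needs only polynomially many restarts, for all the ensembles of Ref. [1] and many others. This solves the existence and finding problems for these ensembles, together with the harder problems of uniform sampling and approximate counting. To our knowledge the last two were open for every non-regular bounded degree distribution.

Our main tool is a random walk along alternating paths whose transition probabilities are built from the BP solution. Its stationary law is explicit for *every* cycle cover, and it defines a move that is exactly reversible for the uniform law. Several ingredients come from earlier work. The walk is a relative of worm algorithms [10], and mixing estimates were used to count alternating cycles in dense graphs in Ref. [11]. Concavity of the Bethe entropy for matching problems is due to Vontobel and Lelarge [12]. Salez [13] justified the cavity method at finite activity, and we use his formula for the 2-matching number. We also use McKay's switching method [14] and the cycle fugacity $\eta$ of Ref. [1].

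Section II gives the definitions and states the results. Section III analyzes the walk, Section IV the algorithm, and Section V concludes. Three appendices contain the remaining proofs.

## II. Definitions

Fix a probability distribution $q$ on $\{3,\dots,\Delta\}$. The graph $G=(V,E)$ is uniform among simple graphs on $N$ vertices with a prescribed degree sequence, whose entries lie in the support of $q$ and have frequencies tending to $q$. This is the configuration model conditioned on simplicity, an event of probability bounded away from zero [8].

We write *whp* for "with probability tending to one". The constants $c,C>0$ depend only on the ensemble and may change from line to line. *Polylog* denotes a quantity bounded by a fixed power of $\log N$.

A *cycle cover*, or simply a cover, is a spanning 2-regular subgraph $F$. Let $Z(G)$ be the number of covers, $\mu$ the uniform law on them, and $H(G)$ the number of Hamiltonian cycles.

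A *fractional cover* is a function $x:E\to[0,1]$ whose values sum to 2 around each vertex. Every Hamiltonian graph has one. The ensemble is *admissible* if, for some $c>0$, whp $G$ has a fractional cover with values in $[c,1-c]$.

For a half-edge $h$ at a vertex $v$, let $\bar h$ be the other half of the same edge, and let $a_h$ be the logarithm of the message entering $v$ through $h$. The BP equations of Refs. [1,9] are

$$a_{\bar h}=-b_h,\qquad b_h=\log\frac{\sum_{\{k,k'\}\not\ni h}e^{a_k+a_{k'}}}{\sum_{k\ne h}e^{a_k}},\tag{1}$$

where $k\neq k'$ range over the half-edges at $v$. Let $m_v$ be the law on pairs of half-edges at $v$ with $m_v(\{h,k\})\propto e^{a_h+a_k}$, and let $x_h$ be its marginals. Then $\log[x_h/(1-x_h)]=a_h-b_h$. At a solution of Eq. (1), the two halves of an edge $e$ have the same marginal $x_e$, and

$$x_e/(1-x_e)=e^{a_h+a_{\bar h}}.\tag{2}$$

The *level* of $v$ is $L_v=\max_h|a_h|$, the maximum being over the half-edges at $v$.

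**Theorem 1.** *In an admissible ensemble there is a constant $C$ such that, whp,*
$$H(G)\ge N^{-C}Z(G)>0 .$$

**Theorem 2.** *Every ensemble with $\Delta\le7$ is admissible.*

**Theorem 3.** *In an admissible ensemble the following hold whp.*

1. *A randomized algorithm samples a Hamiltonian cycle of $G$ within total variation distance $\epsilon$ of uniform. Another estimates $H(G)$ within a factor $1\pm\epsilon$, with probability at least $3/4$. Both run in time polynomial in $N$ and $1/\epsilon$.*
2. *Eq. (1) has a unique solution. For any fixed $\delta>0$, and for all but $N^{1/5}$ edges $e$, the fraction of Hamiltonian cycles that contain $e$ is within $\delta$ of $x_e$.*

We shall compare $G$ with slightly modified graphs, so we need expansion properties that survive modification. For $\pi\in\mathbb R^V$ put

$$\Gamma(\pi)=\sum_{uv\in E}(\pi_u+\pi_v)_+-2\sum_v\pi_v .$$

On vectors with entries $0,\pm1$ this is, up to sign, the balance function of Ref. [7]. Small constants $\theta,\delta_0,\gamma$ are fixed in Appendix A. For $j\in\{1,2,3\}$, a simple graph with $N-o(N)$ vertices and degrees in $[3,\Delta]$ is *$j$-good* if it has these properties:

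- **(G1)** Every set $S$ of at most $\delta_0N$ vertices spans at most $(1+j\theta)|S|$ edges.
- **(G2)** For $r\ge\sqrt{\log N}$, there are at most $j\Delta^{2r}$ cycles of length at most $r$.
- **(G3)** Every cut with at least $\delta_0N$ vertices on each side has at least $\gamma N/j$ edges. Also $\Gamma(\pi)\ge\gamma N/j$ for every $\pi\in\{0,\pm1\}^V$ with at least $\delta_0N$ nonzero entries.

By (G2), at most $\Delta^{6r}$ vertices have a cycle in their ball of radius $r$, for $r\ge\sqrt{\log N}$. Set
$$g_0=\lfloor\tfrac15\log_\Delta N\rfloor,\qquad g=\lfloor g_0/(100\log\Delta)\rfloor,$$
so that $\Delta^{20g}\le\min(N^{1/25},2^{g_0/3})$. An edge is *clear* if its ball of radius $2g$ is a tree. In a good graph all but $N^{1/25}$ edges are clear.

A *rewiring* deletes polylog many edges and vertices and adds edges so as to restore the degrees of the remaining vertices. It is *distant* if certain deleted edges, the *anchors*, satisfy two conditions:

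- Every new edge contains exactly one endpoint of an anchor.
- The balls of radius $\sqrt{\log N}$ around the anchors are disjoint trees, and contain no modified vertex other than the anchor's own endpoints.

The next lemma is proved in Appendix A.

**Lemma 1.** *In an admissible ensemble, whp $G$ is 1-good and each of its balls of radius $g_0$ contains at most one cycle. For $j\le2$, a distant rewiring of a $j$-good graph is $(j+1)$-good. Every 3-good graph has a fractional cover $x^\circ$ with values in $[c,1-c]$, and satisfies, for all real $\pi$,*

$$\sum_{uv\in E}|\pi_u+\pi_v|\ge c\|\pi\|_1,\qquad \sum_{uv\in E}|\pi_u-\pi_v|\ge c\min_t\|\pi-t\|_1 .\tag{3}$$

## III. Belief Inspired Alternating Walk

### A. Description of the Walk

The walk requires a BP solution whose messages are not too large. Appendix B proves the following.

**Lemma 2.** *On every 3-good graph Eq. (1) has a unique solution. For each $A$ there is $A'$ such that, with probability at least $1-N^{-A}$, either $G$ is not 2-good or it is* tame*, meaning that:*

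- **(T1)** *$L_v\le C\log\log N$ for all $v$;*
- **(T2)** *$\sum_ve^{40L_v}\le CN$;*
- **(T3)** *the levels along any path of at most $\log N$ vertices sum to at most $A'\log N$.*

The choice of $A$ will affect only error terms. At most $O(N^k)$ graphs with the same degrees differ from a given one in $k$ or fewer edges. Hence, for any fixed $k$ and $A$ large enough, whp all 2-good graphs with the same degrees that differ from $G$ in at most $k$ edges are tame.

For the rest of this section the graph is 2-good and tame. Fix any cover $F$, and let $F_v$ be its pair of half-edges at $v$. Put $w(e)=1-x_e$ for $e\in F$ and $w(e)=x_e$ for $e\notin F$. For $h\in F_v$ and $k\notin F_v$ define

$$r_v(h,k)=r_v(k,h)=\sum_{S\ni k,\ S\not\ni h}\frac{m_v(S)}{|F_v\setminus S|}.$$

In words, we draw $S$ from $m_v$ and match $F_v\setminus S$ with $S\setminus F_v$ at random. Then $r_v(h,k)$ is the probability that $h$ is matched with $k$. Therefore

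$$\sum_kr_v(h,k)=w(h),\qquad\sum_hr_v(h,k)=w(k),\qquad r_v(h,k)\ge\Delta^{-2}e^{-4L_v}.\tag{4}$$

If $F_v$ is replaced by $F_v-h+k$, then $r_v(h,k)$ is multiplied by $e^{a_h-a_k}$. This follows from the substitution $S\mapsto S-k+h$.

The walk lives on oriented edges. On entering $v$ through a half-edge $i$, it leaves through a half-edge $i'$ of the opposite status (in $F$ or not) with probability $r_v(i,i')/w(i)$. By Eq. (4), its stationary law is $w/W_F$, where $W_F=2\sum_ew(e)$. Its time reversal is the same walk with orientations reversed.

Let $T$ be a sufficiently large power of $\log N$. For a simple $F$-alternating cycle $Q$, with $F'=F\triangle Q$, define

$$p_F(Q)=\frac{W_F+W_{F'}}2\binom T{|Q|}2^{-T}\,\frac{\prod_{v\in Q}r_v}{\prod_{e\in Q}w(e)},$$

where $r_v$ is evaluated on the two half-edges of $Q$ at $v$. Apart from its first factor, this is the probability that $T$ steps of the lazy walk, started on an edge of $Q$, trace $Q$ exactly once.

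Replacing $F$ by $F'$ multiplies $p_F(Q)$ by one factor for each edge of $Q$. This factor is $e^{a_h+a_{\bar h}}(1-x_e)/x_e$ for $e\in F$, and its inverse for $e\notin F$. By Eq. (2) each factor equals one, so

$$p_F(Q)=p_{F\triangle Q}(Q).\tag{5}$$

### B. Analytical Results

Let $\kappa_e=20\Delta^{10}\exp(20\max_vL_v)$, with $v$ ranging over the vertices within distance one of $e$. By (T1) and (T2), $\kappa_e$ is polylog and $\sum_e\kappa_e^2\le CN$.

**Lemma 3.** *For every cover $F$ and edge $e$, $\sum_{Q\ni e}p_F(Q)\le(1+o(1))w(e)$. Let $\mathcal E$ be a set of polylog many edges, let $e\in\mathcal E$ be clear, and restrict the sum to cycles that avoid $\mathcal E-e$.*

1. *If no edge of $\mathcal E-e$ is within distance $g$ of $e$, the restricted sum is $(1+o(1))w(e)$.*
2. *If $e\in F$, and at most one edge $f$ of $\mathcal E-e$ is within distance $g$ of $e$, and $f$ shares no endpoint with $e$, the restricted sum is at least $1/\kappa_e$.*

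*Proof.* **Mixing.** Split each vertex in two, according to whether it is entered along $F$ or not. The states of the walk become the edges of the bipartite double cover of the graph. At each split vertex, every incoming state can move to every outgoing one.

Writing a function on the double cover as its even part plus its odd part, Eq. (3) shows that the double cover is an edge expander. Hence any set of states is joined to its complement by at least $c$ times the smaller of the two sizes in transitions. By Eq. (4) and (T1), the conductance is at least $1/\text{polylog}$.

The Cheeger bound for lazy non-reversible chains [15] now gives the following. After any number of steps at least $T/4$, the lazy walk is at each state with probability $(1+o(1))w/W_F$. Since $W_{F'}=(1+o(1))W_F$, the upper bound follows.

**Spreading.** Fix $\varepsilon\in(0,1]$ and suppose the ball of radius $r=\varepsilon\log N$ around the current state is a tree. Each state reached after $r$ moves is reached along a single path.

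About half the vertices of this path are entered by an edge outside $F$, and so have two exits. By (T3), half of those have level at most $5A'/\varepsilon$, and there each exit has probability bounded away from one. The path therefore has probability at most $N^{-c(\varepsilon)}$. By stationarity, the maximal ratio of the law of the walk to $w$ does not increase with time. After decreasing $c(\varepsilon)$, the walk is at any given vertex with probability at most $N^{-c(\varepsilon)}$ at all later times.

**Self-avoidance.** Run independent walks from the two orientations of $e$, for $T$ moves each. They cannot meet, or revisit a vertex, within their first $g/2$ moves. Afterwards each is at any given vertex with probability at most $N^{-c'}$.

Choose a small $\varepsilon$ with $\Delta^{6\varepsilon\log N}\le N^{c'/2}$. Let $\Omega$ be the set of vertices whose ball of radius $\varepsilon\log N$ contains a cycle. Then $|\Omega|\le N^{c'/2}$, and $\Omega$ is at distance more than $g$ from $e$. So the walks visit $\Omega$ with probability at most $2TN^{-c'/2}$. The spreading estimate bounds the probability of returning to a vertex outside $\Omega$.

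Thus, except with probability $N^{-c}$, the two walks together visit no vertex twice and use no edge of $\mathcal E$ after move $g/2$.

**Closed walks.** Call a closed lazy walk of $T$ steps from $e$ *bad* in either of two cases: two of its moves pass through the same vertex, or it uses an edge of $\mathcal E-e$ more than $g/2$ moves away from $e$ in both directions.

Cut the time circle at 0 and at the one or two offending steps. Some arc has length at least $T/4$, and we bound its transition probability by $2w/W_F$. By time reversal, what remains is a pair of walks from $e$ exhibiting the offence. Hence $W_F$ times the total probability of bad closed walks is at most $2T^2N^{-c}$.

A closed walk that moves and is not bad traces a simple alternating cycle. This proves part 1.

For part 2, prescribe the first two steps in each direction. Leave the endpoint of $e$ by an edge outside $F$, which cannot be $f$. At the next vertex choose, among the two edges of $F$, one whose branch of the tree does not contain $f$. By Eq. (4) and mixing, $W_F$ times the probability of the closed walks with these four steps is at least $(20/17)/\kappa_e$. Those that are not bad avoid $\mathcal E-e$. ∎

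We turn this into a concentration estimate. Let $\mathcal F\subseteq\mathcal E$ have $t$ edges, and condition $\mu$ on the status of the edges in $\mathcal E\setminus\mathcal F$. Let $J$ be the number of edges of $\mathcal F$ having a specified status.

Suppose the restricted sum in Lemma 3 is at least $\alpha$ whenever $e\in\mathcal F$ lacks that status, and at most $\beta$ whenever it has it. By Eq. (5),
$$(t-j)\,\alpha\,\mu(J=j)\le(j+1)\,\beta\,\mu(J=j+1).$$
Comparing likelihood ratios, we obtain

$$J\ \text{ stochastically dominates }\ \mathrm{Bin}\big(t,\alpha/(\alpha+\beta)\big).\tag{6}$$

**Lemma 4.** *Fix $\delta>0$. Let $\nu$ be a law on covers with $\nu\le e^{\log^4N}\mu$. There is a set $B$ of at most $N^{1/5}$ edges such that, for $e,f\notin B$:*

1. *$\nu(e\in F)\ge(1-\delta)x_e$ and $\nu(e\notin F)\ge(1-\delta)(1-x_e)$;*
2. *if $e$ and $f$ share no endpoint, then $\nu(e\notin F,\ f\notin F)\ge1/(100\kappa_e\kappa_f)$.*

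*Proof.* Put the non-clear edges in $B$. For part 2, take a maximal family of violating pairs of clear edges, no edge being used twice, and add its edges to $B$. It suffices to show that this family has at most $N^{1/10}$ pairs.

Otherwise we can greedily extract $t$ pairs $(e_i,f_i)$, where $t$ is any fixed power of $\log N$, with two properties. Different pairs are at distance more than $g$. Also $\kappa_{e_i}\in(\kappa/2,\kappa]$ and $\kappa_{f_i}\in(\kappa'/2,\kappa']$ for some $\kappa,\kappa'$. Let $\mathcal E$ consist of their edges.

Apply Eq. (6) first to the absence of the $e_i$. Then, conditionally on the $e_i$, apply it to the absence of those $f_i$ for which $e_i$ is absent. Under $\mu$, the number of doubly absent pairs dominates $\mathrm{Bin}(t,1/(9\kappa\kappa'))$.

For a large enough power $t$, Chernoff's bound shows that this number is below $t/(18\kappa\kappa')$ with $\mu$-probability at most $e^{-2\log^4N}$. Its $\nu$-expectation is therefore at least $t/(20\kappa\kappa')$. This contradicts the choice of the pairs.

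Part 1 is proved in the same way with single edges. Extract $t$ violating edges on which $x_e$ and $1-x_e$ are each constant up to a factor $1\pm\delta/20$, and use part 1 of Lemma 3 in Eq. (6). ∎

## IV. Repeated Sampling Algorithm

### A. Description of the Algorithm

The algorithm draws almost uniform covers until one is a single cycle. This is the scheme of Ref. [3] and the ideal form of the repeated decimation of Ref. [1]. To implement it we use the following lemma, proved in Appendix C.

**Lemma 5.** *Whp $Z(G)>0$, and at most $N^6Z(G)$ subgraphs of $G$ have $N-1$ edges and maximal degree at most two.*

Tutte's construction [16] replaces a vertex of degree $d$ by a complete bipartite graph between its $d$ half-edges and $d-2$ new nodes. Each cover then corresponds to $\prod_v(d_v-2)!$ perfect matchings.

A matching that misses two nodes gives a subgraph whose degrees deviate from two by at most two in total. Deleting at most two edges turns it into a cover or into a subgraph counted in Lemma 5. So there are only polynomially more such matchings than perfect ones.

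Under this condition, Jerrum and Sinclair [17] give a fully polynomial almost uniform sampler and approximate counter for perfect matchings. The recent algorithm for general graphs [18] could be used for the counting instead.

Given Theorem 1, part 1 of Theorem 3 follows. We sample covers with error much smaller than $\epsilon N^{-C}$ and keep the first Hamiltonian one. To count, we multiply the estimate of $Z(G)$ by the observed frequency of Hamiltonian covers. Part 2 follows from Lemmas 2 and 4, since the uniform law on Hamiltonian cycles is at most $N^C\mu$.

### B. Analytical Results

It remains to prove Theorem 1. Let $\xi(F)$ be the number of cycles of $F$ minus one. For $\eta_0=(\log N)^{-2}\le\eta\le1$, put

$$Z_\eta(G)=\sum_F\eta^{\xi(F)},\qquad\nu_\eta(F)=\eta^{\xi(F)}/Z_\eta(G).$$

We also write $\nu_\eta(\cdot)$ for expectation over $F$, and $\mathbb E$ for expectation over $G$.

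Let $\mathcal A_0$ be the event that $G$ is 1-good, that it satisfies the conclusion of Lemma 5, and that every 2-good graph with the same degrees differing from it in at most two edges is tame. It holds whp. Let $\mathcal A=\mathcal A_0\cap\{\mu(\xi)\le\log^2N\}$. On $\mathcal A$, Jensen's inequality gives

$$Z_\eta(G)\ge e^{-\log^3N}Z(G).\tag{7}$$

**Lemma 6.** *Let $\Lambda=C\eta\log N$, with $C$ a large constant. For every function $\psi$ with values in $[0,1]$,*

$$\mathbb E\big[1_{\mathcal A}\,\nu_\eta(\xi\psi(\xi))\big]\le\Lambda\,\mathbb E\big[1_{Z>0}\,\nu_\eta(\psi(\xi+1))\big]+N^{-1/2}.\tag{8}$$

*For $\eta=1$ the same holds with $\mathcal A_0$ in place of $\mathcal A$.*

*Proof.* Take $G\in\mathcal A$ and a cover $F$. At least $\xi(F)$ of its cycles have length at most $N/2$. On one of them, of length $\ell$, choose an oriented edge $(s,t)$. Outside that cycle, choose an oriented edge $(u,v)$ of $F$ that can serve as an anchor.

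Replace these two edges by $e=su$ and $f=tv$, in both $G$ and $F$. The result is a 2-good tame graph $G'$ with a cover $F'$, and $\xi(F')=\xi(F)-1$.

Give this move weight $1/(\ell N)$. There are $2\ell$ choices of $(s,t)$ and at least $N-o(N)$ choices of $(u,v)$. So the moves out of $(G,F)$ have total weight at least $\xi(F)$.

Conversely, $G'$, $F'$ and the two oriented edges $e,f$ determine the move. Here $\ell$ is the number of vertices on the path of $F'$ from $s$ to $t$ that avoids $e$. Put $\omega(e,f)=1/\ell$ when the move exists, and $\omega(e,f)=0$ otherwise. Given $F'$ and one of the two oriented edges, each $\ell$ determines the other. Therefore

$$\sum_f\omega(e,f)\le2\log N,\qquad\sum_e\omega(e,f)\le2\log N.\tag{9}$$

Write $\nu'$ for the law $\nu_\eta$ on $G'$, and set $R=Z_\eta(G')/Z_\eta(G)$. Then $\nu_\eta(F)=\eta R\,\nu'(F')$. Since $G$ and $G'$ are equally likely, the left side of Eq. (8) is at most

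$$\mathbb E\Big[\frac1N\sum_{e,f}\eta R\;\nu'\big(\omega(e,f)\,\psi(\xi+1)\big)\Big],\tag{10}$$

where the expectation is now over $G'$.

A cover of $G'$ that avoids $e$ and $f$ is a cover of $G$. A cover that contains both switches back to a cover of $G$ with at most one more cycle. Hence

$$1/R\ge\nu'(e,f\notin F')+\eta\,\nu'(e,f\in F').\tag{11}$$

A cover that contains exactly one of $e,f$ becomes, when that edge is removed, a subgraph counted in Lemma 5. So $Z(G')\le N^7Z(G)$.

Suppose first that $Z_\eta(G')<2e^{-\log^4N}Z(G')$. This cannot occur for $\eta=1$. Then Eq. (7) gives $R\le1$, and Eq. (9) bounds the contribution to Eq. (10) by the first term on the right of Eq. (8).

Otherwise $\nu'\le\frac12e^{\log^4N}\mu$, and Lemma 4 with $\delta=1/2$ supplies a set $B$. For $e,f\notin B$, Eq. (11) gives
$$R\le100\kappa_e\kappa_f\le50(\kappa_e^2+\kappa_f^2).$$
By Eq. (9) and $\sum_e\kappa_e^2\le CN$, these pairs also contribute at most the first term on the right of Eq. (8).

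Finally let $e\in B$; the case $f\in B$ is symmetric. By Eq. (11), $\eta R\le1/P$, where $P$ is the $\nu'$-probability that $e$ and $f$ have the same status. Condition $\nu'$ on the more likely status of $e$ and apply Lemma 4 again. This gives $P\ge1/\text{polylog}$ for all but $N^{1/5}$ edges $f$.

By Eq. (9), those edges $f$ contribute polylog in total to the sum in Eq. (10). Each remaining $f$ contributes $O(1)$, because $\nu'(\omega)\le P$. The pairs meeting $B$ thus contribute $O(N^{2/5}/N)\le N^{-1/2}$. ∎

*Proof of Theorem 1.* Taking $\eta=1$ and $\psi=1$ gives $\mathbb E[1_{\mathcal A_0}\mu(\xi)]=O(\log N)$. Hence $\mathcal A$ holds whp.

Now let $M=\sqrt{\log N}$ and $\psi(y)=\min\{1,(y-\Lambda)_+/M\}$. Then $\psi(y+1)\le\psi(y)+1/M$ and $(y-\Lambda)\psi(y)\ge(y-\Lambda-M)_+$. So Eq. (8) yields

$$\mathbb E\big[1_{\mathcal A}\,(\nu_\eta(\xi)-\Lambda-M)_+\big]\le\Lambda\big(1/M+\mathbb P(\mathcal A^c)\big)+N^{-1/2}.$$

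Integrate this against $d\eta/\eta$ over $[\eta_0,1]$. The right side integrates to $o(\log N)$. By Markov's inequality, whp

$$\log\frac{Z(G)}{Z_{\eta_0}(G)}=\int_{\eta_0}^1\nu_\eta(\xi)\,\frac{d\eta}\eta\le C\log N+M\log\frac1{\eta_0}+\log N=O(\log N).$$

Finally, Eq. (8) with $\eta=\eta_0$ and $\psi=1$ gives $\mathbb E[1_{\mathcal A}\nu_{\eta_0}(\xi)]=o(1)$. So whp $\nu_{\eta_0}(\xi=0)\ge1/2$, that is, $H(G)\ge Z_{\eta_0}(G)/2$. ∎

## V. Conclusions

In admissible ensembles, the global constraint of forming a single cycle costs only a polynomial factor. This gives polynomial-time finding, sampling and counting of Hamiltonian cycles for all degree distributions on $\{3,\dots,7\}$. It also shows that the BP marginals used in Ref. [1] are asymptotically correct for Hamiltonian cycles themselves.

Two questions remain open. We have not computed the exponent in Theorem 1; the regular case [4] suggests that $H/Z=N^{-1/2+o(1)}$. Our algorithm also samples covers with a Markov chain. We have not analyzed decimation guided by BP alone, which would require control of the messages after a finite fraction of the edges has been fixed.

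## Appendix A: Expansion and Admissibility

Choose $r_0$ with $\Delta^32^{1-r_0}\le1/4$, and set $\theta=\Delta^{-2r_0-2}/24$.

### 1. Proof of Lemma 1

In the configuration model, the expected number of $s$-sets spanning more than $(1+\theta)s$ edges is at most $(C(s/N)^\theta)^s$. This gives (G1) for a small $\delta_0$.

The expected number of cycles of length at most $r$ is $O(\Delta^r)$, which gives (G2). A given ball of radius $g_0$ contains two cycles with probability $O(\Delta^{4g_0}/N^2)=o(1/N)$. Random graphs with degrees in $[3,\Delta]$ are whp edge expanders [19], which gives the cut condition in (G3).

For a fixed bipartition, the probability that at most $\varepsilon N$ edges lie inside the parts is at most $2^{-|E|}e^{\varepsilon'N}$, where $\varepsilon'\to0$ with $\varepsilon$. Since $|E|\ge3N/2$, whp every bipartition has $cN$ edges inside its parts. Combining this with edge expansion, whp

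$$\sum_{uv\in E}|\pi_u+\pi_v|\ge cN\quad\text{for all }\pi\in\{0,\pm1\}^V\text{ with }\|\pi\|_1\ge\delta_0N.\tag{A1}$$

For any fractional cover $x$,
$$\Gamma(\pi)=\sum_{uv\in E}\big[(1-x_{uv})(\pi_u+\pi_v)_++x_{uv}(\pi_u+\pi_v)_-\big].$$
So admissibility and Eq. (A1) give the rest of (G3), for a small $\gamma$.

Now take a 3-good graph. Let $\pi=1_S-1_{S'}$, with $S,S'$ disjoint and $|S|+|S'|\le\delta_0N$. Then
$$\Gamma(\pi)\ge|S|+2|S'|-e(S,S').$$
If $|S'|\ge|S|/(2\Delta)$, then (G1) gives $\Gamma(\pi)\ge|S'|/2$. Otherwise $e(S,S')\le\Delta|S'|$ gives $\Gamma(\pi)\ge|S|/2$. Together with (G3), this shows $\Gamma(\pi)\ge c\|\pi\|_1$ on $\{0,\pm1\}^V$.

The bound extends to real $\pi$. Indeed $\pi=\int_0^\infty(1_{\pi>t}-1_{\pi<-t})\,dt$, and both sides are additive over these layers.

Since $\Gamma(\pi)+\Gamma(-\pi)=\sum_{uv}|\pi_u+\pi_v|$, the first inequality of Eq. (3) follows. The second follows from (G3) and from (G1), which gives small sets $S$ at least $|S|/2$ boundary edges.

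By Farkas' lemma, a fractional cover with values in $[c',1-c']$ exists if and only if $\Gamma(\pi)\ge c'\sum_{uv}|\pi_u+\pi_v|$ for all $\pi$. This holds with $c'=c/\Delta$.

Finally, consider a distant rewiring. It keeps the graph simple, and it changes the quantities in (G3) by polylog. It creates at most $\text{polylog}\cdot\Delta^r\le\Delta^{2r}$ cycles of length at most $r$.

A minimal set $S$ violating (G1) induces a graph of minimal degree at least two. Each new edge inside $S$ therefore starts a path of length $\lfloor\sqrt{\log N}\rfloor$ in $S$, within its half of an anchor's ball. These paths are disjoint, so $S$ contains at most $\theta|S|$ new edges. It cannot then violate (G1) with $j+1$ in place of $j$. ∎

### 2. Proof of Theorem 2

Cubic graphs have the fractional cover $x\equiv2/3$, so assume $q(3)<1$. By the argument above, it suffices to prove that whp $\Gamma(\pi)\ge cN$ for all the vectors in Eq. (A1).

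The *deficiency* of a graph is the minimum of $\sum_v(2-\deg v)$ over its subgraphs of maximal degree at most two. We use Theorem 1 of Ref. [13], for graphs converging locally to a unimodular Galton–Watson tree. Let $d$ be the degree of the root, $\bar d$ its mean and $d^*$ its size-biased version. Put
$$f(s)=\mathbb P(\mathrm{Bin}(d^*-1,s)\le1),\qquad \tilde f(s)=\mathbb P(\mathrm{Bin}(d,s)\le2).$$
The theorem states that the deficiency per vertex converges to $2\tilde f(s)+2\tilde f(u)-2-\bar d\,us$, for some $u,s\in[0,1]$ with $u=f(s)$ and $s=f(u)$.

Since $\mathbb E(2-\mathrm{Bin}(d,s))_+=2\tilde f(s)-\bar d\,sf(s)$, this limit equals

$$D(u,s)=\mathbb E\big[(\mathrm{Bin}(d,u)-2)_++(2-\mathrm{Bin}(d,s))_+-du(1-s)\big].$$

The function $D$ is convex in $s$, with derivative $\bar d(u-f(s))=0$ at the given point. So the limit is at most $D(u,1-u)=\mathbb E\,D_d(u)$, where

$$D_d(u)=\mathbb E\big[(X-2)_++(X-d+2)_+\big]-du^2,\qquad X\sim\mathrm{Bin}(d,u).$$

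With $y=u(1-u)$, one has $D_0=2$, $D_1=1+y$, $D_2=2y$ and $D_3=0$. For $4\le d\le7$ and each integer $0\le X\le d$, one checks that
$$(X-2)_++(X-d+2)_+\le\frac{X(X-1)}{d-1},$$
with strict inequality at $X=2$ and $X=d-2$. The right side has mean $du^2$. Hence $D_d\le-cy^2$ for $4\le d\le7$.

Perturb $G$ as follows. Independently, delete each edge with probability $\varepsilon$, or with probability $\varepsilon$ cut it into two pendant edges ending in new leaves. Add $\Theta(\varepsilon^2N)$ isolated edges, in the number that makes the local limit a unimodular Galton–Watson tree, and count their endpoints as new leaves.

Let $n_1=O(\varepsilon N)$ be the number of new leaves. Whp the deficiency is at most
$$n_1+N\big(C\varepsilon y-cy^2+C\varepsilon^2\big)\le n_1+C\varepsilon^2N.$$

The deficiency of any graph is at least $-\Gamma(\pi)$, for any $\pi\le1$. Choose $\pi$ to minimize $\Gamma$ on $G$ among the vectors in Eq. (A1), and extend it by 1 on the new leaves. Deleting an edge $uv$ raises $-\Gamma$ by $(\pi_u+\pi_v)_+$. Cutting it raises $-\Gamma$ by $2+(\pi_u+\pi_v)_-$. An isolated edge adds 2.

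Comparing the two bounds gives, on $G$,
$$\Gamma(\pi)\ge\varepsilon\sum_{uv}|\pi_u+\pi_v|-C\varepsilon^2N-o(N).$$
For small $\varepsilon$, Eq. (A1) completes the proof. ∎

## Appendix B: Details on the Belief Propagation Solution

We prove Lemma 2. All graphs in this appendix are 3-good.

### 1. A single vertex

By Eq. (1), $b_h$ is nondecreasing in each $a_k$ and commutes with adding a constant to $a$. It lies within $c_0=2\log\Delta$ of the second largest of the $a_k$ with $k\ne h$.

Let $\mathsf h$ be the binary entropy. For $x\in[0,1]^d$ with sum 2, let $\varphi(x)$ be the maximal entropy of a law on pairs with marginals $x$, minus $\frac12\sum_h\mathsf h(x_h)$. This function is continuous and vanishes at integral points. In the interior the maximizing law is $m_v$ for some $a$, and $\nabla\varphi=-(a+b)/2$ modulo constants.

Let $\mathsf C$ be the covariance matrix of the indicators under $m_v$, and let $\mathsf D$ be its diagonal. The matrix $\mathsf C$ has zero row sums and negative off-diagonal entries. So $2\mathsf D-\mathsf C$ is the signless Laplacian of a weighted complete graph on $d\ge3$ vertices, and is positive definite.

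In a nonzero direction $\mathsf Cz$, the second derivative of $\varphi$ is therefore
$$-z^{\top}\mathsf Cz+\tfrac12z^{\top}\mathsf C\mathsf D^{-1}\mathsf Cz<0.$$
Thus $\varphi$ is strictly concave, and positive, in the interior. For two message vectors $a,a'$ it follows that

$$\Xi:=\sum_h(x_h-x'_h)(a_h+b_h-a'_h-b'_h)\ge c_K\min\{1,\operatorname{osc}(a-a')\}^2\quad\text{if }\|a'\|_\infty\le K,\tag{B1}$$

where $\operatorname{osc}$ is the maximum minus the minimum. Indeed, $\Xi\ge c_K|x-x'|^2$ by strong concavity near $x'$, and near $x'$ the vector $a$ is a smooth function of $x$ modulo constants.

### 2. Existence and uniqueness

Let $\Phi=\sum_v\varphi(x|_v)$. For small $\varepsilon>0$, maximize $\Phi+\varepsilon\sum_e\mathsf h(x_e)$ over fractional covers. The maximizer is interior, since $x^\circ$ is interior and $\mathsf h$ has infinite slope at 0 and 1.

Put $z_e=\log[x_e/(1-x_e)]$. Absorbing the Lagrange multipliers in $a$, we get $a_h+a_{\bar h}=(1-\varepsilon)z_e$. Equivalently,

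$$(a_{\bar h},b_{\bar h})=-(b_h,a_h)-\varepsilon(z_e,z_e).\tag{B2}$$

Consequently
$$\sum_v\langle a+b,\,x-x^\circ\rangle=-2\varepsilon\sum_ez_e(x_e-x_e^\circ)\le CN.$$

Order the messages at $v$ as $a_1\ge\dots\ge a_d$, and put $\sigma_v=1+(a_1-a_2)+(a_3-a_d)$. Up to $O(1)$, the vector $a+b-(a_2+a_3)$ equals
$$(a_1-a_2,\ 0,\ 0,\ a_4-a_3,\ \dots,\ a_d-a_3).$$
Moreover $1-x_1\le Ce^{a_3-a_1}$, and $x_i\le Ce^{a_i-a_2}$ for $i\ge3$. The term of $v$ in the sum above is therefore at least $c\sigma_v-C$. Hence $\sum_v\sigma_v\le CN$.

Put $s_v=a_2+a_3$ and $t_v=a_2-a_3$. Every half-edge at $v$ satisfies $a_h+b_h=s_v+O(\sigma_v)$ and $|a_h-b_h|=t_v+O(\sigma_v)$. With $\mathcal L=\sum_vL_v$, Eqs. (B2) and (3) give, for some $t$,
$$\sum_v|s_v|+\sum_v|t_v-t|\le C(N+\varepsilon\mathcal L).$$

If $t$ were a large multiple of $1+\varepsilon\mathcal L/N$, then $x$ would be nearly integral at almost all vertices. This would contradict $\Phi(x)\ge\Phi(x^\circ)-C\varepsilon N\ge cN$. Thus $\mathcal L\le C(N+\varepsilon\mathcal L)$. Letting $\varepsilon\to0$ along a subsequence gives a solution of Eq. (1) with

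$$\sum_vL_v\le CN.\tag{B3}$$

For two solutions, the terms of $\sum_v\Xi_v$ cancel edge by edge. By Eq. (B1), $a-a'$ is a constant $u_v$ at each vertex. Eq. (1) gives $u_v+u_{v'}=0$ on each edge $vv'$, so $u=0$ by Eq. (3).

### 3. Propagation of large messages

A *fan of depth $r$* is a family of $2^r$ non-backtracking walks grown from one oriented edge in $r$ rounds. In each round, every walk is extended by two steps in two different ways.

If $a_h\ge t$, then some other half-edge at the far end of $h$ has $a\le-t+c_0$. If $a_h\le-t$, then two such half-edges have $a\ge t-c_0$. Hence, if $|a_h|\ge t$, there is a fan of any depth starting with $h$ in which the vertex reached after $i$ steps has a forward half-edge with $|a|\ge t-ic_0$. Put $c_1=(2r_0+1)c_0$.

Let $S^+$ be the set of vertices of $S$ from which some fan of depth $r_0$ stays in $S$. We claim that

$$|S^+|\le|S|/2\qquad\text{if }|S|\le\delta_0N.\tag{B4}$$

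By (G1), deleting at most $3\theta|S|$ edges leaves at most one cycle in each component of the graph induced on $S$. At most $|S|/4$ vertices are within distance $2r_0+1$ of a deleted edge.

Orient the remaining edges so that each vertex has at most one parent. A non-backtracking walk that takes a step to a child takes only such steps afterwards. One of the two extensions in the first round of a fan contains such a step. It ends at a vertex with at least $2^{r_0-1}$ descendants at depth $2r_0-2$. There are at most $2^{1-r_0}|S|$ such vertices, and hence at most $|S|/4$ vertices within distance three of one. This proves Eq. (B4).

Let $|Y|\le\delta_0N$, and let $\partial Y$ be the set of half-edges pointing out of $Y$. Put $Y_t=\{v\in Y:L_v\ge t\}$. The fan of a vertex in $Y_t$ either stays in $Y_{t-c_1}$ or leaves $Y$. So
$$|Y_t|\le\tfrac12|Y_{t-c_1}|+C\,\#\{h\in\partial Y:|a_h|\ge t-c_1\}.$$
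Integrating over $t\ge c_1$ gives

$$\sum_{v\in Y}L_v\le C|Y|+C\sum_{h\in\partial Y}|a_h|.\tag{B5}$$

Next we construct a well-connected set $U$ of vertices of bounded level. Let $K$ be a large constant, and start with $U=\{v:L_v\le K\}$. With $c$ as in Eq. (3), repeat the following as long as possible: find a nonzero $\pi\in\{0,\pm1\}^U$ with
$$\sum_{uv\subset U}|\pi_u+\pi_v|<\tfrac c4\|\pi\|_1,$$
and remove its support from $U$.

Apply Eq. (3) to the sum of the removed vectors. Using Eq. (B3), at most $CN/K$ vertices are removed. So $B_0=V\setminus U$ has at most $\delta_0N$ vertices.

The reverse of the last inequality now holds for all real $\pi$ on $U$, by layers. Applying it to $\pi_v=u_v|u_v|$ and using Cauchy–Schwarz gives

$$\sum_{v\in U}u_v^2\le C\sum_{vv'\subset U}(u_v+u_{v'})^2.\tag{B6}$$

Define $B_{i+1}=B_i^+$, and let $\rho(v)$ be the least $i$ with $v\notin B_i$. By induction on fans, $L_v>K+1+c_1i$ implies $v\in B_i$. By Eq. (B4), $|B_i|\le2^{-i}N$. Hence

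$$L_v\le K+1+c_1\rho(v)\le C\log N.\tag{B7}$$

Finally, put $\hat\rho(v)=\max_u[\rho(u)-4\log\Delta\cdot\operatorname{dist}(u,v)]$. The bound on $|B_i|$ gives $\sum_ve^{\hat\rho(v)/2}\le CN$.

### 4. An exponential moment

We claim that there is $\zeta>0$ with the following property. In the configuration model, for any fixed set $Y$ of polylog many vertices,

$$\mathbb E\Big[1_{G\text{ is 2-good}}\exp\Big(\zeta\sum_{v\in Y}L_v\Big)\ \Big|\ \text{the edges inside }Y\Big]\le C^{|Y|}.\tag{B8}$$

By adding one vertex to $Y$ if necessary, we may assume that an even number $j$ of edges leave $Y$. Let $o_1,\dots,o_j$ be their outer half-edges.

Choose $j/2$ random oriented edges away from $Y$ as anchors, with half-edges $o'_1,\dots,o'_j$. Delete $Y$ and the anchors, and pair $o_i$ with $o_i'$. The result $G'$ is a uniform pairing on $V\setminus Y$, in which the pairs $o_io_i'$ are uniformly chosen distinct marked edges.

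If $G$ is 2-good, this rewiring is distant with probability at least $1/2$, and then $G'$ is 3-good. We restrict to this event, at the cost of a factor 2. Primes denote the BP solution of $G'$, and $U,B_i,\rho,\hat\rho$ now refer to $G'$. Let $\hat\rho_i$ be the value of $\hat\rho$ at the vertex of $o_i$, and put
$$\sigma=\sum_i\big(|b_{o_i}|+|b_{o'_i}|\big).$$
Eq. (B5) gives $\sum_{v\in Y}L_v\le C(|Y|+\sigma)$, so it suffices to bound $\sigma$.

**Few vertices change level.** In $\sum_{v\notin Y}\Xi_v$ the unchanged edges cancel. By Eqs. (B5) and (B7), the remaining terms total at most $C(\sigma+|Y|+\sum_i\hat\rho_i)$.

For $v\in U$, let $u_v$ be one coordinate of $a-a'$ at $v$, truncated to $[-1,1]$. The quantity $b_h-b_h'$ lies between the extreme coordinates of $a-a'$ at the same vertex. So Eqs. (1) and (B1) give $(u_v+u_{v'})^2\le C(\Xi_v+\Xi_{v'})$ on unchanged edges inside $U$.

Let $X=\{v\in U:L_v>K+1\}$. Each $v\in X$ has $|u_v|\ge1/2$ or $\Xi_v\ge c$. By Eq. (B6),

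$$|X|\le C\Big(\sigma+|Y|+\sum_i\hat\rho_i\Big).\tag{B9}$$

In particular $|X|$ is polylog, by Eq. (B7).

**A large message forces many changes.** Call $i$ *free* if the ball of radius $g$ around $o_io_i'$ in $G'$ is a tree and is disjoint from the other such balls. Let $X_i$ be the number of vertices of $X$ in this ball. For free $i$ and $h\in\{o_i,o_i'\}$, we claim that

$$|b_h|\le C\big(1+\hat\rho_i+\log(1+X_i)\big).\tag{B10}$$

Some other half-edge at the vertex of $h$ has $|a|\ge|b_h|-c_0$. Take its fan of depth $r$, where $r$ is least with $2^r>X_i$. The ends of this fan have disjoint subtrees in the ball, so one end $u$ has a subtree that avoids $X$. The vertex $u$ has a forward half-edge with $|a|\ge|b_h|-(2r+2)c_0$.

In that subtree $G$ and $G'$ agree, and $L_v>K+1$ implies $v\in B_0$. The induction that proved Eq. (B7) therefore bounds this message by $K+1+c_1\rho(u)$, provided the required depth $(2r_0+1)\rho(u)+2r+2$ is at most $g$. Since $\rho(u)\le\hat\rho_i+C(r+1)$, Eq. (B10) follows in this case.

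If the depth exceeds $g$, then $\hat\rho_i\ge c\log N$, because $r=O(\log\log N)$. Then Eq. (B10) follows from Eq. (B7).

**Averaging.** Let $p$ be the number of indices that are not free, and use Eq. (B7) for them. For the free indices, sum Eq. (B10), using $\log(1+y)\le\tau y+C_\tau$ with $\tau$ small. Inserting Eq. (B9) and absorbing the term in $\sigma$, we get

$$\sigma\le C\Big(|Y|+\sum_i\hat\rho_i+p\log N\Big).$$

Given $G'$, the joint law of the marked edges is at most twice that of independent uniform edges. Hence $\mathbb E\exp(\frac12\sum_i\hat\rho_i)\le C^{j}$.

If $p\ge m$, then at least $m/2$ marked edges can be revealed in turn so that each is either non-clear or within distance $2g+2$ of an earlier one. Each such event has probability at most $N^{-1/2}$. So $\mathbb P(p\ge m)\le(\text{polylog}\cdot N^{-1/2})^{m/2}$. For small $\zeta$, Cauchy–Schwarz now proves Eq. (B8).

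### 5. Tameness

A graph of maximal degree $\Delta$ has at most $NC^s$ subtrees with $s$ vertices. Sum Eq. (B8) over $k$-tuples of disjoint such subtrees, with $ks$ polylog. This gives

$$\mathbb E\Big[1_{G\text{ is 2-good}}\sum_{\text{tuples}}\exp\Big(\zeta\sum L_v\Big)\Big]\le(NC^s)^k,\tag{B11}$$

where the inner sum runs over the vertices of the tuple. Property (T3) follows from the case $k=1$ and Markov's inequality.

Suppose $L_v\ge t$. By Eq. (B4), the component of $v$ in $\{L\ge t-c_1i\}$ at least doubles with each increment of $i$, as long as $t-c_1i>K$. So $v$ lies in a subtree with $s=2^i$ vertices, all of level at least $t-c_1i$. Taking $s$ of order $\log^2N$ and $k=1$ in Eq. (B11) proves (T1).

For (T2), fix a power of two $s\ge84/\zeta$ and take $k=\lceil\log^2N\rceil$. Let $t$ be an integer between a large constant and $C\log\log N$. Suppose more than $Ne^{-41t}$ vertices have level at least $t$. Each lies in a subtree of size $s$ whose levels are at least $t/2$.

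Choosing disjoint subtrees greedily, the sum in Eq. (B11) is then at least $(Ne^{-41t}e^{42t}/2s)^k$. This has probability at most $2^{-k}$. Summing over $t$ and using (T1) gives (T2). ∎

## Appendix C: Removing Defects by Local Rewiring

We prove Lemma 5. A *partial cover* is a subgraph of maximal degree at most two. A vertex of degree $2-i$ in it carries $i$ *defects*.

### 1. A partial cover with few defects

By Edmonds' theorem [20], the convex hull of the partial covers is defined by $0\le x\le1$, the degree constraints, and the inequalities

$$x(E[S])+x(J)\le|S|+\tfrac12(|J|-1),$$

where $J$ is any odd set of edges leaving $S$. For $x^\circ$, the left side equals
$$|S|+\tfrac12|J|-\tfrac12\Big[\sum_{e\in J}(1-x^\circ_e)+\sum_{e\in\partial S\setminus J}x^\circ_e\Big].$$
So the inequality holds whenever $|\partial S|\ge1/c$. Otherwise, by Eq. (3), $S$ or its complement has size at most a constant $s_0$.

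Set $x^\circ$ to zero on all cycles of length at most $s_0$, and multiply it by $1-2/N$. If $|S|\le s_0$, the support inside $S$ is a forest, and the inequality follows from the degree constraints by total unimodularity. If the complement of $S$ is small, it follows from the factor $1-2/N$.

The number of these short cycles is bounded in probability. Hence so is the minimal number of defects. It therefore suffices to treat partial covers with at most $2k$ defects, for each fixed $k$.

### 2. Moving the defects

From a defect, follow an alternating path that starts with an edge outside the partial cover. If the path enters another defective vertex by such an edge, flipping it removes two defects. Otherwise there are two ways to continue at every second vertex.

The ball of radius $g_0$ has at most one cycle. We use the first choices to steer the path, within four steps, into a subtree not containing that cycle. The path then has at least $2^{g_0/2-3}$ possible ends at an even length at most $g_0$. Flipping it moves the defect to its end.

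Since $\Delta^{20g}\le2^{g_0/3}$, we can choose an end whose ball of radius $2g+2$ is a tree, and which is at distance more than $5g$ from the other defects. Do this for each defect in turn. Either the number of defects drops, or all defects become separated in this sense.

### 3. Closing the defects

Pair up the separated defects. For each pair $u,v$, choose edges $uu'$ and $vv'$ outside the partial cover, and replace them in $G$ by $uv$ and $u'v'$. This is a distant rewiring, so whp every graph $G^*$ obtained in this way is 2-good and tame.

Adding the edges $uv$ turns the partial cover into a cover of $G^*$. The new edges are clear and at mutual distance more than $g$. Apply Eq. (6) with $t=1$ to each new edge in turn. It shows that a fraction at least $1/\text{polylog}$ of the covers of $G^*$ avoid all the new edges. These are covers of $G$, so
$$Z(G)\ge Z(G^*)/\text{polylog}>0.$$

For the counting statement take $k=1$. The two path flips define a map that is at most $N^3$-to-one. Its image consists of covers and of partial covers with two separated defects. There are $O(N^2)$ choices of $u,v,u',v'$, and each accounts for at most $Z(G^*)\le\text{polylog}\cdot Z(G)$ partial covers. The total is at most $N^6Z(G)$. ∎
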